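\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gr}{Gr}
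\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Rank two bundles on hyperk\"ahler eightfolds]{Rank two bundles on hyperk\"ahler eightfolds and rectangular Young diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every hyperk\"ahler manifold of $K3^{[4]}$ type carries a rigid, stable, projectively hyperholomorphic twisted vector bundle of rank two. On a very general polarised eightfold of even divisibility the bundle is untwisted. It is the first member of a series: for each factorisation $n=ab$ and each $r\ge 1$ we obtain such a bundle, of rank $r^n\deg \Gr(a,a+b)$, on every manifold of $K3^{[n]}$ type. We compute the discriminants and find that for $a,b\geq 2$ they are not multiples of the second Chern class of the manifold. This answers a question raised by O'Grady. It also shows that, for each composite $n$, rigid bundles exist in infinitely many ranks outside his list.
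\end{abstract}

\maketitle

\section{Introduction}\label{sIntro}

Since the work of Mukai, rigid stable vector bundles have been a basic tool in the study of K3 surfaces, and a central problem in hyperk\"ahler geometry is to find their counterparts in higher dimension. The difficulty is that a bundle on a special manifold, such as the Hilbert scheme $S^{[n]}$ of a K3 surface, rarely extends to a general deformation, even as a projective bundle. For this its discriminant $\Delta(F)=c_2(\cEnd\, F)$ has to remain a Hodge class. Conversely, Verbitsky \cite{Ver96a} showed that a stable bundle with this property is \emph{projectively hyperholomorphic}, so that $\bP(F)$ extends along twistor lines.

On manifolds of $K3^{[n]}$ type, O'Grady \cite{OG22}, \cite{OG24} and Markman \cite{Mar24} constructed rigid bundles of this kind with
\begin{equation}\label{eKnown}
\rk F=r^n,\qquad \frac{\Delta(F)}{(\rk F)^2}=\frac{1}{12}\Bigl(1-\frac1{r^2}\Bigr)c_2(X).
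\end{equation}
It is suggested in \cite{OG24} that these may be almost all the rigid stable projectively hyperholomorphic bundles on polarised varieties of $K3^{[n]}$ type with $20$ moduli. The discriminant is also a multiple of $c_2(X)$ for the tangent bundle and for the known non-rigid examples. In his recent survey, O'Grady points out that he knows of no exception \cite[\S 4.1]{OG26}, which raises the following question.

\begin{question}\label{qOGrady}
Is there a stable projectively hyperholomorphic vector bundle on a variety $X$ of $K3^{[n]}$ type whose discriminant is not a multiple of $c_2(X)$?
\end{question}

For $n\geq 4$ there is room for such a bundle. The inverse of the Beauville--Bogomolov form $q$ defines a class $q^\vee\in H^4(X,\bQ)$ which is Hodge on all deformations and is independent of $c_2(X)$. Markman \cite{Mar20} related $q^\vee$ to the characteristic classes of certain twisted reflexive sheaves of rank $2n-2$, but those sheaves are not locally free.

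We show that the answer to Question \ref{qOGrady} is yes, already in rank two. Call a K\"ahler class $\omega$ \emph{generic} if $q(\omega,\ell)\neq 0$ for all nonzero $\ell\in \NS(X)$. A very general K\"ahler class is generic, and so is the polarisation of a variety of Picard rank one. Stability always means slope stability, and $F$ is \emph{rigid} if $H^1(X,\cEnd\,F)=0$.

\begin{theorem}\label{tRankTwo}
Let $X$ be any hyperk\"ahler manifold of $K3^{[4]}$ type and $\omega$ a generic K\"ahler class. Then $X$ carries a rigid, $\omega$-stable, projectively hyperholomorphic twisted vector bundle $F$ of rank two with
\[
\Delta(F)=6q^\vee-4c_2(X).
\]
It has the following properties.
\begin{enumerate}
\item The trace-free endomorphisms form an $\omega$-stable vector bundle $\cEnd_0F$ of rank three.
\item If $h\in\NS(X)$ is primitive and has even divisibility, that is $q(h,H^2(X,\bZ))\subset 2\bZ$, then $F$ can be chosen untwisted with $c_1(F)=h$.
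\item In that case $\chi(F)=m^2(m^2-1)/12$, where $m=(q(h)+22)/8$.
\end{enumerate}
\end{theorem}

Part (2) applies, for instance, to the Lehn--Lehn--Sorger--van Straten eightfolds of cubic fourfolds. The rank two bundle is the case $a=b=2$, $r=1$ of our general result.

\begin{theorem}\label{tMain}
Let $n=ab$ with $a,b\geq 2$, and let $r\geq 1$. Let $f=\deg\Gr(a,a+b)$ be the number of standard Young tableaux on an $a\times b$ rectangle, and put
\[
N=r^nf,\qquad \beta=\frac{(a^2-1)(b^2-1)}{r^2(n-1)(n-2)(n-3)}.
\]
Let $X$ be any manifold of $K3^{[n]}$ type and $\omega$ a generic K\"ahler class. Then $X$ carries an $\omega$-stable, projectively hyperholomorphic twisted vector bundle $F$ of rank $N$ such that:
\begin{enumerate}
\item The discriminant is given by
\begin{equation}\label{eMain}
\frac{\Delta(F)}{N^2}=\frac1{12}\Bigl(1-\frac1{r^2}+(n-12)\beta\Bigr)c_2(X)+\beta\, q^\vee ,
\end{equation}
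and it is not a multiple of $c_2(X)$.
\item For all $i$ we have $h^i(X,\cEnd\,F)=b_i(\Gr(a,a+b))$. In particular $F$ is rigid.
\end{enumerate}
Moreover, for each $(a,b,r)$ there is a $20$-dimensional component of a moduli space of polarised varieties $(X,h)$ such that $F$ can be chosen untwisted and $h$-stable on every member of Picard rank one.
\end{theorem}

Since $f>1$ divides $n!$, and no $n$-th power of a prime does, the rank $N$ is never an $n$-th power. So for each composite $n$ we obtain rigid bundles in infinitely many ranks not covered by \eqref{eKnown}.

The proof starts on $S^{[n]}$, with the bundle $E[\lambda]$ corresponding under the derived McKay correspondence to $E^{\boxtimes n}\otimes V_\lambda$. Here $E$ is a spherical bundle on $S$ and $V_\lambda$ is an irreducible representation of $\fS_n$. The bundles \eqref{eKnown} come from the two one-dimensional representations. Bundles of this shape for other representations, their stability on the Hilbert scheme, and the relevance of rectangular diagrams to their first order deformations, appear in work of Krug, Reede and Zhang \cite{KRZ25}. We use rectangles to deform \emph{away} from the Hilbert scheme. For a rectangle, $V_\lambda$ stays irreducible on $\fS_{n-1}$, and this makes the obstruction space $H^2(\cEnd_0E[\lambda])$ vanish. The discriminant then lies in a two-dimensional space, and we find it by restricting to explicit surfaces. The same computation proves that no other diagram works, see Theorem \ref{tDiscriminant}. For stability we follow Stapleton \cite{Sta16}, and the passage to all manifolds of $K3^{[n]}$ type follows Verbitsky \cite{Ver96a} and Markman \cite{Mar20}, \cite{Mar24}.

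The paper is organised as follows. Section \ref{sPrelim} fixes conventions on twisted bundles and describes the classes of degree four that stay Hodge. Section \ref{sCharacters} characterises rectangular diagrams by an identity between three character values. In Section \ref{sHilbert} we define $E[\lambda]$, compute its self-extensions and prove stability. Section \ref{sDiscriminant} contains the computation of the discriminant. In Section \ref{sTwistor} we move the bundles along twistor lines and prove Theorem \ref{tMain}. Section \ref{sEightfolds} treats eightfolds and closes with the cases that we leave open.

\section{Twisted bundles and classes that stay Hodge}\label{sPrelim}

We work over $\bC$. Let $X$ be a compact hyperk\"ahler manifold of $K3^{[n]}$ type, not necessarily projective. If $(e_i)$ is a basis of $H^2(X,\bQ)$ and $(q^{ij})$ is the inverse of its Gram matrix, then $q^\vee=\sum q^{ij}e_ie_j$.

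A \emph{twisted vector bundle} $F$ of rank $N$ is a locally free sheaf twisted by a $2$-cocycle with values in $\cO_X^*$. Only the projective bundle $\bP(F)$ matters to us, or equivalently the Azumaya algebra $\cEnd\,F=\cO_X\oplus\cEnd_0F$. Every Azumaya algebra has this form. We set
\[
\Delta(F)=c_2(\cEnd\,F),\qquad D(F)=\Delta(F)/N^2 .
\]
For untwisted $F$ we have $D(F)=(c_1(F)/N)^2-2\ch_2(F)/N$. In other words, $-D(F)$ is the variance of the Chern roots.

The sequence $1\to\mu_N\to \mathrm{SL}_N\to\mathrm{PGL}_N\to1$ attaches to $\bP(F)$ a topological invariant $B(F)\in H^2(X,\bQ/\bZ)$, which for untwisted $F$ is the image of $c_1(F)/N$. Its exponential is the Brauer class of $\bP(F)$. Hence, if $B(F)$ is the image of an element of $\NS(X)_\bQ$, then $F$ can be chosen untwisted.

\begin{definition}
Let $\omega$ be a K\"ahler class. A twisted vector bundle $F$ is \emph{$\omega$-stable} if $\deg_\omega(G\otimes F^\vee)<0$ for every twisted subsheaf $G\subset F$ with $0<\rk G<\rk F$. It is \emph{projectively hyperholomorphic} if $\cEnd\,F$ has a Hermitian metric whose curvature is of type $(1,1)$ for every complex structure in the twistor family of $\omega$.
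\end{definition}

For untwisted bundles these are the usual notions. We say that a class in $H^4(X,\bQ)$ \emph{stays Hodge} if it has type $(2,2)$ on all small deformations of $X$. This holds for $c_2(X)$ and $q^\vee$.

\begin{lemma}\label{lInvariant}
For $n\geq4$, the classes in $H^4(X,\bQ)$ that stay Hodge form a space of dimension at most two.
\end{lemma}

\begin{proof}
This is well known, and we recall the argument. By \cite{LL97}, \cite{Ver96b}, the action of $\mathfrak g=\mathfrak{so}(H^2(X,\bC),q)\simeq\mathfrak{so}_{23}$ on $H^2$ extends to an action on $H^*(X,\bC)$ by derivations, locally constant in families. On a deformation with period $\sigma$, the operator multiplying $H^{i,j}$ by $i-j$ is a nonzero multiple of $\sigma\wedge\bar\sigma\in\Lambda^2H^2=\mathfrak g$. As $\sigma$ runs through an open subset of the period domain, these elements span $\mathfrak g$, by analytic continuation and irreducibility of the adjoint representation. So a class that stays Hodge is $\mathfrak g$-invariant.

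The submodule $\Sym^2H^2\subset H^4$ has dimension $276$, its $(3,1)$-part has dimension $21$, and its invariants have dimension one. For $n\geq4$ we have $b_4=300$ and $h^{3,1}=22$ by \cite{GS93}. A complementary submodule is therefore nontrivial of dimension $24$, so it is the sum of the standard and the trivial representation.
\end{proof}

\begin{remark}
For $n=2,3$ we have $b_4=276$ and $299$, and the same argument gives a one-dimensional space. Thus eight is the smallest dimension in which Question \ref{qOGrady} can be answered by a bundle whose discriminant stays Hodge.
\end{remark}

\section{Characters of rectangular diagrams}\label{sCharacters}

Let $\lambda$ be a Young diagram with $n$ boxes, $V_\lambda$ the irreducible representation of $\fS_n$ attached to it, and $f_\lambda=\dim V_\lambda$. We need two facts about rectangles.

\begin{lemma}\label{lRestriction}
If $\lambda$ is an $a\times b$ rectangle and $0\le k\le n$, then
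\[
\dim\End_{\fS_k\times\fS_{n-k}}(V_\lambda)=b_{2k}(\Gr(a,a+b)).
\]
\end{lemma}

\begin{proof}
The restriction of $V_\lambda$ is $\bigoplus V_\mu\boxtimes V_{\lambda/\mu}$, summed over the diagrams $\mu\subset\lambda$ with $k$ boxes. A half turn does not change a skew Schur function, and it takes $\lambda/\mu$ to an ordinary Young diagram. So the summands are irreducible, and they are pairwise non-isomorphic. The same diagrams $\mu$ index the Schubert cells of codimension $k$.
\end{proof}

For $n\geq4$, let $\chi_2$, $\chi_3$ and $\chi_{22}$ be the traces of $(12)$, $(123)$ and $(12)(34)$ on $V_\lambda$, each divided by $f_\lambda$.

\begin{lemma}\label{lCharacters}
The diagram $\lambda$ is a rectangle if and only if
\begin{equation}\label{eRectangle}
(n-3)(\chi_{22}-\chi_2^2)=2(\chi_2^2-\chi_3).
\end{equation}
For an $a\times b$ rectangle we have
\begin{equation}\label{eValues}
1-\chi_2^2=\frac{(a^2-1)(b^2-1)}{(n-1)^2},\qquad
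\chi_{22}-\chi_2^2=\frac{2(1-\chi_2^2)}{(n-2)(n-3)}.
\end{equation}
\end{lemma}

\begin{proof}
The sum of all transpositions is central, so it acts by the scalar $\binom n2\chi_2$. Multiplying it by $(12)$ and taking traces gives
\begin{equation}\label{eCentral}
n(n-1)\chi_2^2=2+4(n-2)\chi_3+(n-2)(n-3)\chi_{22}.
\end{equation}
Consider the Jucys--Murphy element $J=\sum_{i<n}(i\,n)$. Its eigenvalues on $V_\lambda$ are the contents of the removable boxes of $\lambda$, see \cite{OV96}. Distinct removable boxes have distinct contents. Hence $J$ has a single eigenvalue exactly when $\lambda$ is a rectangle.

The normalised traces of $J$ and $J^2$ are $(n-1)\chi_2$ and $(n-1)+(n-1)(n-2)\chi_3$. The variance of the eigenvalues is thus $(n-1)\Theta$, where
\[
\Theta=1+(n-2)\chi_3-(n-1)\chi_2^2 .
\]
On the other hand, \eqref{eCentral} can be rewritten as
\[
(n-2)\bigl((n-3)(\chi_{22}-\chi_2^2)-2(\chi_2^2-\chi_3)\bigr)=-2\Theta .
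\]
This proves the first assertion.

For a rectangle the eigenvalue is $(n-1)\chi_2=\pm(a-b)$. The first formula in \eqref{eValues} follows from $(ab-1)^2-(a-b)^2=(a^2-1)(b^2-1)$. Finally, $\Theta=0$ says that $(n-2)(\chi_2^2-\chi_3)=1-\chi_2^2$, and \eqref{eRectangle} gives the second formula.
\end{proof}

\section{Bundles on Hilbert schemes of points}\label{sHilbert}

In this section and the next, $S$ is a projective K3 surface and $X=S^{[n]}$. Recall the orthogonal decomposition
\[
H^2(X,\bZ)=H^2(S,\bZ)\oplus\bZ\delta,\qquad q(\delta)=-2(n-1).
\]
Here $\delta=-c_1(\cO_S^{[n]})$ is half the class of the divisor of non-reduced subschemes. We write $\gamma^{(n)}$ for the class on $X$ given by $\gamma\in H^2(S)$.

Let $I=(X\times_{S^{(n)}}S^n)_{\mathrm{red}}$ be the isospectral Hilbert scheme, with projections $p\colon I\to X$ and $\pi\colon I\to S^n$. We use the following result of Haiman \cite{Hai01} and Bridgeland--King--Reid \cite{BKR01}. For the functor in this direction see \cite{Kru18}.

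\begin{theorem}\label{tMcKay}
The morphism $p$ is finite and flat of degree $n!$, and the functor
\[
\Phi=(p_*L\pi^*(-))^{\fS_n}\colon \mathrm D^b_{\fS_n}(S^n)\longrightarrow \mathrm D^b(X)
\]
is an equivalence.
\end{theorem}

\begin{definition}
For a vector bundle $E$ of rank $r$ on $S$, put $E[\lambda]=\Phi(E^{\boxtimes n}\otimes V_\lambda)$.
\end{definition}

As $p$ is finite and flat, $E[\lambda]$ is locally free. Let $X^\circ\subset X$ be the locus of reduced subschemes and $(S^n)^\circ$ the complement of the diagonals. Then $(S^n)^\circ\to X^\circ$ is an \'etale $\fS_n$-cover, along which $E[\lambda]$ pulls back to $E^{\boxtimes n}\otimes V_\lambda$. In particular $\rk E[\lambda]=r^nf_\lambda$.

Recall that $E$ is \emph{spherical} if $\Ext^i(E,E)$ has dimension $1,0,1$ for $i=0,1,2$.

\begin{proposition}\label{pExt}
Let $E$ be spherical and $\lambda$ an $a\times b$ rectangle. Then
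\[
h^i(X,\cEnd\,E[\lambda])=b_i(\Gr(a,a+b))
\]
for all $i$, and $\bP(E[\lambda])$ extends to all small deformations of $X$.
\end{proposition}

\begin{proof}
Theorem \ref{tMcKay} and the K\"unneth formula give
\[
\Ext^*(E[\lambda],E[\lambda])=\bigl(\Ext^*(E,E)^{\otimes n}\otimes\End V_\lambda\bigr)^{\fS_n}.
\]
The space $\Ext^*(E,E)^{\otimes n}$ lives in even degrees. Its part of degree $2k$ is the permutation representation on $k$-element subsets. By Frobenius reciprocity, the right hand side in degree $2k$ is $\End_{\fS_k\times\fS_{n-k}}(V_\lambda)$, and Lemma \ref{lRestriction} applies.

In particular $h^2(\cEnd\,E[\lambda])=1=h^2(\cO_X)$, so $H^2(X,\cEnd_0E[\lambda])=0$. This group contains the obstructions to extending the projective bundle over a given deformation of $X$. Hence the map from the Kuranishi space of the pair to that of $X$ is smooth, and it has a local section.
\end{proof}

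The next argument is the one used for tautological bundles in \cite{Sta16}; compare also \cite{KRZ25}. We give the details because we need real polarisations.

\begin{proposition}\label{pStable}
Let $E$ be stable with respect to an ample class $H\in\NS(S)$, and let $\lambda$ be any diagram. Then $E[\lambda]$ is stable with respect to some generic K\"ahler class on $X$.
\end{proposition}

\begin{proof}
Write $F=E[\lambda]$ and $N=\rk F$. For $L\in\NS(S)$ put $\widetilde L=\sum\mathrm{pr}_i^*L$ on $S^n$.

A Hermite--Einstein metric on $E$ induces one on $E^{\boxtimes n}$, so $\widetilde F=E^{\boxtimes n}\otimes V_\lambda$ is $\widetilde H$-polystable. A saturated subsheaf of $\widetilde F$ whose slope is at least that of $\widetilde F$ is therefore a direct summand. Since $E^{\boxtimes n}$ is simple, such a summand is $E^{\boxtimes n}\otimes V'$ for a subspace $V'\subset V_\lambda$. If it is $\fS_n$-invariant, then $V'=0$ or $V'=V_\lambda$.

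Now let $G\subset F$ be saturated with $0<\rk G<N$, and set
\[
\xi_G=\frac{c_1(G)}{\rk G}-\frac{c_1(F)}{N}.
\]
The pullback of $G$ to $(S^n)^\circ$ extends to a saturated invariant subsheaf $\widetilde G\subset\widetilde F$, whose slope is smaller than that of $\widetilde F$ by the above. The diagonals have codimension two. So if $c_1(G)=L^{(n)}+j\delta$, then $c_1(\widetilde G)=\widetilde L$, and likewise for $F$. Moreover
\[
n!\,L^{(n)}\cdot (H^{(n)})^{2n-1}=\widetilde L\cdot\widetilde H^{2n-1},\qquad \delta\cdot(H^{(n)})^{2n-1}=0 .
\]
Thus $\xi_G\cdot(H^{(n)})^{2n-1}$ is negative. Its denominator divides $N\rk G$, so it is at most $-1/N^2$.

Choose a real ample class $A$ on $X$ that is generic, and an embedding of $F$ in a direct sum of copies of a line bundle $M$. Then $(\rk G)\,c_1(M)-c_1(G)$ is effective or zero. As $H^{(n)}$ and $A$ are nef, the numbers $\xi_G\cdot(H^{(n)})^{2n-1-i}A^i$ are bounded above independently of $G$. Consequently, for all small $\varepsilon>0$,
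\[
\xi_G\cdot(H^{(n)}+\varepsilon A)^{2n-1}<0\quad\text{for all }G .
\]
The class $H^{(n)}+\varepsilon A$ is K\"ahler, and it is generic for all but countably many $\varepsilon$.
\end{proof}

\section{Computing the discriminant}\label{sDiscriminant}

We now determine which of the bundles $E[\lambda]$ deform.

\begin{theorem}\label{tDiscriminant}
Let $n\geq4$, let $S$ contain a smooth rational curve $R$, and let $E$ be a spherical bundle of rank $r$. The following are equivalent:
\begin{enumerate}
\item $\lambda$ is a rectangle;
\item $\bP(E[\lambda])$ extends to all small deformations of $X$;
\item $\Delta(E[\lambda])$ stays Hodge.
\end{enumerate}
For an $a\times b$ rectangle the discriminant is given by \eqref{eMain}. It is a multiple of $c_2(X)$ only if $a=1$ or $b=1$.
\end{theorem}

We restrict $E[\lambda]$ to three surfaces in $X$. The first is the fibre
\[
Q\simeq\bP^1\times\bP^1
\]
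of the Hilbert--Chow morphism over a cycle $2x_1+2x_2+x_3+\dots+x_{n-2}$, where the $x_i$ are distinct. For the other two, let $k\in\{2,3\}$ and fix a tuple $z$ of $n-k$ distinct points outside $R$. Adding $z$ to a divisor of degree $k$ on $R$ embeds $R^{(k)}\simeq\bP^k$ in $X$. Let $\Pi_k\subset\bP^k$ be a plane. Put
\[
u=\chi_2/r,\qquad v=\chi_{22}/r^2,\qquad w=\chi_3/r^2 .
\]

\begin{proposition}\label{pTable}
The classes $c_2(X)$, $q^\vee$ and $D(E[\lambda])$ have the following degrees:
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|ccc}
 & Q & \Pi_2 & \Pi_3\\ \hline
c_2(X) & 0 & -3 & -4\\
q^\vee & -\dfrac1{n-1} & -2-\dfrac1{2(n-1)} & -2-\dfrac2{n-1}\\
D(E[\lambda]) & \dfrac{u^2-v}2 & \dfrac{u^2-1}4 & \dfrac{3u^2-2w-1}3
\end{array}
\]
In particular, $c_2(X)$ and $q^\vee$ are linearly independent.
\end{proposition}

\begin{proof}
Write $F=E[\lambda]$ and $N=r^nf_\lambda$. We have $q^\vee=q_S^\vee-\delta^2/(2n-2)$, where $q_S^\vee$ is the inverse of the intersection form on the summand $H^2(S,\bQ)$.

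\medskip
\emph{The surface $Q$.} Choose disjoint small balls $U_i\ni x_i$ on which $E$ is trivial. Then
\[
\Omega=U_1^{[2]}\times U_2^{[2]}\times U_3\times\dots\times U_{n-2}
\]
is a neighbourhood of $Q$ in $X$. So $T_X|_Q$ is the sum of a trivial bundle and of two bundles of degree zero pulled back from the factors of $Q$, and $c_2(X)\cdot Q=0$. Let $\ell_1,\ell_2$ be the pullbacks of the point classes of the two factors. The classes $\gamma^{(n)}$ vanish on $Q$, and $\delta|_Q=-\ell_1-\ell_2$. This gives the entry for $q^\vee$.

For two points, the isospectral Hilbert scheme is the double cover of $U_i^{[2]}$ with algebra $\cO\oplus\cO(-\delta)$. The preimage $p^{-1}(\Omega)$ is a disjoint union of translates of the product of these two double covers and the remaining $U_i$. The stabiliser of this product is $K=\langle(12),(34)\rangle$. Hence
\[
F|_Q=\Bigl(\bigl((\cO\oplus\cO(1))\boxtimes(\cO\oplus\cO(1))\bigr)\otimes W\Bigr)^K,
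\qquad W=(\bC^r)^{\otimes n}\otimes V_\lambda ,
\]
where each of the two transpositions acts by $-1$ on the summand $\cO(1)$ of its own factor. The Chern roots of $F|_Q$ are thus $\epsilon_1\ell_1+\epsilon_2\ell_2$ with $\epsilon_i\in\{0,1\}$. The multiplicity of such a root is the dimension of the subspace of $W$ on which $(12)$ and $(34)$ act by $(-1)^{\epsilon_1}$ and $(-1)^{\epsilon_2}$.

The normalised traces of $(12)$ and $(12)(34)$ on $W$ are $u$ and $v$. So each $\epsilon_i$ has mean $(1-u)/2$, and $\epsilon_1\epsilon_2$ has mean $(1-2u+v)/4$. Therefore
\[
D(F)\cdot Q=2\Bigl(\frac{(1-u)^2}4-\frac{1-2u+v}4\Bigr)=\frac{u^2-v}2 .
\]

\medskip
\emph{The first two rows for $\Pi_k$.} Let $\ell$ be the hyperplane class of $\bP^k$. Near $\bP^k$, the manifold $X$ is the product of an open subset of $S^{[k]}$ with $n-k$ balls, and $\bP^k$ is Lagrangian in $S^{[k]}$. Hence
\[
c(T_X|_{\bP^k})=c(T_{\bP^k})\,c(\Omega_{\bP^k})=(1-\ell^2)^{k+1},
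\]
and $c_2(X)\cdot\Pi_k=-(k+1)$.

The class $\gamma^{(n)}$ restricts to $(\gamma\cdot R)\ell$, so $q_S^\vee\cdot\Pi_k=R^2=-2$. The universal divisor in $R\times\bP^k$ has bidegree $(k,1)$. The direct image of its structure sheaf is thus $\cO\oplus\cO(-1)^{\oplus(k-1)}$, and $\delta$ restricts to $(k-1)\ell$. This gives the entries for $q^\vee$.

\medskip
\emph{The last row for $\Pi_k$.} The scheme $p^{-1}(\bP^k)$ contains, as a closed subscheme, the disjoint union of the $n!/k!$ translates of $R^k\times\{z\}$. Both are finite and flat of degree $n!$ over $\bP^k$, so they are equal. The pullback of $\cO_{\bP^k}(1)$ to $R^k$ is $\cO_R(1)^{\boxtimes k}$, where $\cO_R(1)$ has degree one. It follows that
\[
H^0(\bP^k,F(t))=\Bigl(H^0(R,E|_R(t))^{\otimes k}\otimes\bC^{r^{n-k}}\otimes V_\lambda\Bigr)^{\fS_k}.
\]
For $t\gg0$ we have $h^0(R,E|_R(t))=ry$, where $y=t+1+(c_1(E)\cdot R)/r$. A permutation in $\fS_k$ with $c$ cycles has trace $(ry)^c$ on the first tensor factor. Averaging over $\fS_k$ we obtain
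\begin{equation}\label{eHilbertOne}
\frac{k!}{N}\,\chi(\bP^k,F(t))=
\begin{cases}
y^2+uy,& k=2,\\
y^3+3uy^2+2wy,& k=3.
\end{cases}
\end{equation}
Let $\mu\ell$ and $\nu\ell^2$ be the mean and the variance of the Chern roots of $F|_{\bP^k}$, and put $s=t+\mu+(k+1)/2$. By Riemann--Roch, a formal Chern root $x\ell$ contributes $\binom{t+x+k}{k}$ to the Euler characteristic. Hence
\begin{equation}\label{eHilbertTwo}
\frac{k!}{N}\,\chi(\bP^k,F(t))=
\begin{cases}
s^2+\nu-\frac14,& k=2,\\
s^3+(3\nu-1)s+\mathrm{const},& k=3.
\end{cases}
\end{equation}
Compare \eqref{eHilbertOne} and \eqref{eHilbertTwo} as polynomials in $t$. For $k=2$ we find $s=y+u/2$ and $\nu-\frac14=-u^2/4$. For $k=3$ we find $s=y+u$ and $3\nu-1=2w-3u^2$. Since $D(F)\cdot\Pi_k=-\nu$, the table is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tDiscriminant}]
By Proposition \ref{pExt}, (1) implies (2), and clearly (2) implies (3). Assume (3). By Lemma \ref{lInvariant} and Proposition \ref{pTable} we can write
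\[
D(E[\lambda])=\alpha\,c_2(X)+\beta\,q^\vee
\]
with unique rational numbers $\alpha,\beta$. The columns $Q$ and $\Pi_2$ give
\begin{equation}\label{eAlphaBeta}
\beta=\frac{n-1}2\,(v-u^2),\qquad 12\alpha=1-u^2-(4n-3)(v-u^2).
\end{equation}
The column $\Pi_3$ reads $12\alpha+3n(v-u^2)=1+2w-3u^2$. By \eqref{eAlphaBeta} this is
\[
(n-3)(v-u^2)=2(u^2-w).
\]
Multiplying by $r^2$ we obtain \eqref{eRectangle}. So $\lambda$ is a rectangle by Lemma \ref{lCharacters}.

For an $a\times b$ rectangle, \eqref{eValues} and \eqref{eAlphaBeta} give
\[
\beta=\frac{(n-1)(1-\chi_2^2)}{r^2(n-2)(n-3)}=\frac{(a^2-1)(b^2-1)}{r^2(n-1)(n-2)(n-3)} .
\]
Writing $1-u^2=1-r^{-2}+r^{-2}(1-\chi_2^2)$, we then get
\[
12\alpha=1-\frac1{r^2}+\frac{(n-2)(n-3)-2(4n-3)}{n-1}\,\beta=1-\frac1{r^2}+(n-12)\beta .
\]
This is \eqref{eMain}. The coefficient $\beta$ vanishes only if $a=1$ or $b=1$.
\end{proof}

\begin{example}
For $b=1$ we recover \eqref{eKnown}. For $r=1$, some of the new bundles have the following invariants.
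\[
\begin{array}{c|c|c|c}
n & (a,b) & \text{rank} & \Delta\\ \hline
4 & (2,2) & 2 & 6q^\vee-4c_2(X)\\
6 & (2,3) & 5 & 10q^\vee-5c_2(X)\\
8 & (2,4) & 14 & 42q^\vee-14c_2(X)\\
9 & (3,3) & 42 & 336q^\vee-84c_2(X)\\
12 & (3,4) & 462 & 25872\,q^\vee
\end{array}
\]
\end{example}

\section{Moving along twistor lines}\label{sTwistor}

So far our bundles live on Hilbert schemes and their small deformations. To reach all manifolds of $K3^{[n]}$ type we use two results of Verbitsky. For the first see \cite[Theorems 2.3, 2.5, 11.1 and Corollary 8.1]{Ver96a}, together with \cite{UY86}. For the second see \cite{Ver99} and \cite[\S 6]{Mar20}.

\begin{theorem}\label{tVerbitsky}
\leavevmode
\begin{enumerate}
\item Let $Y$ be a hyperk\"ahler manifold with K\"ahler class $\kappa$ and twistor family $(Y_t,\kappa_t)_{t\in\bP^1}$. Let $\cA$ be a $\kappa$-polystable vector bundle such that $c_1(\cA)=0$ and $c_2(\cA)$ has type $(2,2)$ on every $Y_t$. Then the Hermite--Einstein connection of $\cA$ has curvature of type $(1,1)$ on every $Y_t$. It defines $\kappa_t$-polystable bundles $\cA_t$ on $Y_t$, and $h^i(Y_t,\cA_t)$ is independent of $t$.
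\item Take two marked hyperk\"ahler manifolds with trivial Picard group in the same connected component of the marked moduli space. They are joined by a finite chain of twistor lines in which consecutive lines meet in a point with trivial Picard group.
\end{enumerate}
\end{theorem}

The following consequence is a variant of the deformation arguments of \cite{Mar20} and \cite{Mar24}.

\begin{proposition}\label{pTransport}
Let $(X_0,\varphi_0)$ and $(X,\varphi)$ be marked manifolds of $K3^{[n]}$ type in the same component, with generic K\"ahler classes $\omega_0$ and $\omega$. Let $F_0$ be an $\omega_0$-stable vector bundle of rank $N$ on $X_0$ with $D(F_0)=\alpha c_2(X_0)+\beta q^\vee$. Then $X$ carries an $\omega$-stable, projectively hyperholomorphic twisted vector bundle $F$ of rank $N$ with
\[
D(F)=\alpha c_2(X)+\beta q^\vee,\qquad h^i(\cEnd\,F)=h^i(\cEnd\,F_0),\qquad \varphi(B(F))=\varphi_0(B(F_0)).
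\]
\end{proposition}

\begin{proof}
Call an Azumaya algebra $\cA$ of rank $N^2$ on $(Y,\kappa)$ \emph{admissible} if it is $\kappa$-polystable as a vector bundle and $c_2(\cA)=N^2(\alpha c_2(Y)+\beta q^\vee)$. By \cite{UY86}, the algebra $\cEnd\,F_0$ is admissible on $(X_0,\omega_0)$.

Theorem \ref{tVerbitsky}(1) applies to any admissible $\cA$. The multiplication is a holomorphic section of $\cA^\vee\otimes\cA^\vee\otimes\cA$, which is a Hermite--Einstein bundle of degree zero. By the Bochner principle it is parallel, hence holomorphic on every $Y_t$. So each $\cA_t$ is an admissible Azumaya algebra on $(Y_t,\kappa_t)$. The numbers $h^i$ and the underlying topological projective bundle do not depend on $t$.

If $\Pic Y=0$, all torsion-free coherent sheaves on $Y$ have slope zero, and admissibility does not depend on $\kappa$. If $\kappa$ is generic, then $\Pic Y_t=0$ for very general $t$. Indeed, a nonzero integral class has type $(1,1)$ on at most two fibres, unless it lies in $\NS(Y)$ and is orthogonal to $\kappa$.

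Choose fibres with trivial Picard group on the twistor lines of $(X_0,\omega_0)$ and $(X,\omega)$, and join them by a chain as in Theorem \ref{tVerbitsky}(2). By the previous two paragraphs we can carry $\cEnd\,F_0$ along the first line, the chain, and the last line. We arrive at an admissible algebra $\cA=\cEnd\,F$ on $(X,\omega)$. It has all the stated properties, except possibly the stability of $F$.

Suppose $G\subset F$ is a saturated twisted subsheaf with $0<\rk G<N$ and $\deg_\omega(G\otimes F^\vee)\geq0$. Then $G\otimes F^\vee$ is a direct summand of the polystable bundle $\cA$. Tensoring with $F$, we see that $G\otimes\cA\to F\otimes\cA$ is split injective. Since $\cO_X$ is a direct summand of $\cA$, so is $G\to F$. This contradicts $h^0(\cA)=h^0(\cEnd\,F_0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
Let $S$ be a projective elliptic K3 surface with a section $R$. If $r=1$, put $E=\cO_S$. Otherwise consider the Mukai vector $(r,R,0)$, which has square $-2$. For a polarisation $H$ on no wall for this vector, it is the Mukai vector of a Gieseker stable sheaf $E$, and such a sheaf is spherical and locally free. This is due to Mukai, Kuleshov and Yoshioka, see \cite[Chapter 10]{Huy16}. As $R$ is primitive and $H$ lies on no wall, $E$ is slope stable.

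Let $\lambda$ be the $a\times b$ rectangle and $F_0=E[\lambda]$ on $X_0=S^{[n]}$. By Proposition \ref{pExt}, Proposition \ref{pStable} and Theorem \ref{tDiscriminant}, the bundle $F_0$ has rank $N$, is stable for a generic K\"ahler class, and satisfies (1) and (2). Fix a marking $\varphi_0\colon H^2(X_0,\bZ)\to\Lambda$. Every $X$ of $K3^{[n]}$ type has a marking that puts it in the component of $(X_0,\varphi_0)$, so Proposition \ref{pTransport} provides $F$.

For the last assertion, lift $\varphi_0(B(F_0))\in\Lambda_\bQ/\Lambda$ to a vector of positive square in $\Lambda_\bQ$. Let $\eta\in\Lambda$ be a primitive vector on the line it spans. By surjectivity of the period map there is $(X,\varphi)$ in our component with $\varphi(\NS(X))=\bZ\eta$. By the projectivity criterion, one of the generators $h$ of $\NS(X)$ is ample. For both facts see \cite[Part III]{GHJ03}. Every polarised deformation of $(X,h)$ has a marking in the same component that sends the polarisation to $\pm\eta$. If it has Picard rank one, we apply Proposition \ref{pTransport} with $\omega=h$. Then $B(F)$ is represented by a rational multiple of $h$, so $F$ can be chosen untwisted.
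\end{proof}

\section{The rank two bundle on eightfolds}\label{sEightfolds}

We finally specialise to $n=4$ and $\lambda=(2,2)$. Then $V_\lambda$ is the two-dimensional irreducible representation, which factors through $\fS_4\to\fS_3$.

\begin{proof}[Proof of Theorem \ref{tRankTwo}]
Let $F$ be obtained from $F_0=\cO_S[\lambda]$ as in the proof of Theorem \ref{tMain}. Here $N=2$ and $\beta=3/2$, so \eqref{eMain} gives $\Delta(F)=6q^\vee-4c_2(X)$.

(1) The bundle $\cEnd_0F$ is polystable of rank three and degree zero. If it were not stable, it would have a line bundle of degree zero as a summand. Since $\omega$ is generic, this line bundle would be trivial, contradicting $H^0(\cEnd_0F)=0$.

(2) The pullback of $F_0$ to $(S^4)^\circ$ is trivial, so $c_1(F_0)$ is a multiple of $\delta$. A transposition has eigenvalues $1$ and $-1$ on $V_\lambda$. By the description of $F_0|_Q$ in the proof of Proposition \ref{pTable}, the bundle $F_0$ has degree one on a ruling of $Q$. Hence $c_1(F_0)=-\delta$.

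Thus $B(F_0)$ is the unique element of order two in the discriminant group
\[
H^2(S^{[4]},\bZ)^*/H^2(S^{[4]},\bZ)\simeq\bZ/6\bZ .
\]
This description is preserved by isometries, so it also holds for $B(F)$. If $h$ is primitive of even divisibility, then $h/2$ represents this element. Therefore $F$ can be chosen untwisted, and then $(h-c_1(F))/2$ is an integral class of type $(1,1)$. Tensoring with the corresponding line bundle gives $c_1(F)=h$.

(3) As $F$ has rank two, $\ch(F)\,e^{-h/2}$ is a universal polynomial in $\Delta(F)$. Let $\gamma$ be a polynomial of cohomological degree $16-4j$ in $q^\vee$ and the Chern classes of $X$. The generalised Fujiki relations \cite[Part III]{GHJ03} say that $\int_X\gamma\, h^{2j}=C_\gamma\, q(h)^j$, with $C_\gamma$ invariant under deformation. By Riemann--Roch, there is thus a single polynomial $P$ with $\chi(F)=P(q(c_1(F)))$ for all rank two bundles of discriminant $6q^\vee-4c_2(X)$ on manifolds of $K3^{[4]}$ type.

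To find $P$, let $L$ be an ample line bundle on $S$ and $m=h^0(L)=2+L^2/2$. The bundle $L[\lambda]=F_0\otimes L^{(4)}$ has first Chern class $2L^{(4)}-\delta$, of square $8m-22$. Since $\Phi(\cO_{S^4})=\cO_{S^{[4]}}$, Theorem \ref{tMcKay} gives
\[
H^*(S^{[4]},L[\lambda])=\bigl(H^0(S,L)^{\otimes4}\otimes V_\lambda\bigr)^{\fS_4}.
\]
This is the Schur functor of shape $(2,2)$ applied to $\bC^m$, of dimension $m^2(m^2-1)/12$. Infinitely many values of $m$ occur, so $P(8m-22)=m^2(m^2-1)/12$ identically.
\end{proof}

\begin{example}
Let $Y\subset\bP^5$ be a very general cubic fourfold and $Z$ the eightfold constructed from twisted cubics on $Y$ in \cite{LLSvS17}. It is of $K3^{[4]}$ type \cite{AL17}, and its Picard group is generated by an ample class $h$ of square $2$ and divisibility $2$. By Theorem \ref{tRankTwo}, it carries a rigid $h$-stable vector bundle $F$ of rank two with $c_1(F)=h$ and $\chi(F)=6$.
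\end{example}

Our construction gives nothing new when $n$ is prime, since then every rectangle is a row or a column. We have also not addressed uniqueness, which O'Grady proves for his bundles in \cite{OG24}.

\begin{question}
Let $n\geq5$ be prime. Does a very general manifold of $K3^{[n]}$ type carry a rigid stable twisted vector bundle whose discriminant is not a multiple of $c_2(X)$? On a very general polarised eightfold of even divisibility, is the bundle of Theorem \ref{tRankTwo} the only stable bundle with its rank and Chern classes?
\end{question}

\end{document}
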